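\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,braket}

\newcommand{\sig}{^{(\mathrm{s})}}
\newcommand{\dec}{^{(\mathrm{d})}}
\newcommand{\sd}{^{(\mathrm{s/d})}}
\newcommand{\xs}{x_{\mathrm{s}}}
\newcommand{\xd}{x_{\mathrm{d}}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}

\begin{document}

\title{Exact decoy-state analysis for multi-mode down-conversion sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decoy method rests on the premise that the state of an $n$-photon pulse does not depend on the intensity setting. A pump-modulated parametric down-conversion (PDC) source violates this premise, because the occupation of its spectral modes changes with the pump power. We show that the premise can be restored exactly: at every pump power, the emitted state is a mixture of one fixed sequence of states. Security proofs for ideal decoy sources, including finite-key proofs, therefore carry over to the multi-mode source. We obtain closed bounds for any number of modes and intensities, with no multi-mode penalty on the error rate. An explicit attack shows that their many-decoy limit is optimal for BB84 at high loss, up to a term quadratic in the transmittance. For every spectrum, the unavoidable loss is at most a fraction $\mu/6$ of the single-photon term, where $\mu$ is the mean photon number, and this constant is sharp. We also find the optimal high-loss yield bound for two non-commuting states, as produced by frequency-dependent heralding.
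\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two distant users, Alice and Bob, establish a key whose secrecy does not depend on the computing power of the eavesdropper Eve. The BB84 protocol \cite{BB84} was conceived for single photons. Practical sources sometimes emit several, and Eve can then keep a copy of the transmitted bit without causing errors \cite{Brassard,Jahma}. Security can still be proved in the presence of this photon number splitting attack \cite{GLLP}, but at a much lower rate.

The decoy method \cite{Hwang,LMC,Wang,Ma} recovers most of that rate. Alice varies her intensity at random, and the response of Bob's counts reveals how the channel treats single photons. The argument requires an $n$-photon pulse to be in the same state whichever intensity was chosen.

Helwig, Mauerer and Silberhorn \cite{HMS} pointed out that a pump-modulated parametric down-conversion (PDC) source fails this requirement. For a signal, one weak decoy and the vacuum, they bounded the single-photon yield by an iteration over sorted mode distributions, and they imposed a further penalty on the single-photon error rate. Their simulations gave a rate about 10\% below the single-mode estimate, and suggested that additional modes are nevertheless beneficial. They left open the case of states that are diagonal in different bases.

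Later work treats distinguishable decoys in general terms. One approach relates the $n$-photon yields of different settings through a trace distance \cite{Tamaki,Huang} or an overlap \cite{Zapatero,Sixto,Pivoluska,Wiesemann}. It needs little knowledge of the source, but such constraints become void at high loss. Another approach writes the estimation for arbitrary known states as a semidefinite program, which is truncated and solved numerically for each statistic \cite{Nahar}. To our knowledge, it has remained unknown how much key the multi-mode source can deliver, and whether more decoys can remove the loss found in Ref.~\cite{HMS}.

Here we answer both questions for BB84 at high loss. We construct a substitute for the photon number, which we call the \emph{order} of a pulse, such that pulses of equal order are exactly indistinguishable at all pump powers. This gives bounds for arbitrarily many intensities and removes the penalty on the error rate. We then construct an attack that meets the limit of these bounds. Decompositions into common components were used for laser pulses by Wang \cite{Wang} and Hayashi \cite{HayashiNJP}. The new point is that the multi-mode PDC states admit one for all pump powers at once, and that it is optimal.

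Section~\ref{sec:decoy} recalls the key rate of an ideal decoy source, and Sec.~\ref{sec:state} reduces the multi-mode source to such a source. The bounds on yield and error rate follow in Secs.~\ref{sec:yield} and \ref{sec:error}, and the attack in Sec.~\ref{sec:attack}. Section~\ref{sec:size} quantifies the multi-mode effect and compares our result with the general methods. Non-commuting states are treated in Sec.~\ref{sec:noncomm}.

\section{Decoy Method}
\label{sec:decoy}

At setting $x$, an \emph{ideal decoy source} emits $n$ photons with probability $p_n(x)$. All of them carry Alice's BB84 state $\varphi$, and nothing else depends on $x$. The yield $Y_n$ and the error rate $e_n$ of $n$-photon pulses are then common to all settings. The observed gain $Q$ and error rate $E$ satisfy
\begin{equation}
Q=\sum_n p_nY_n,\qquad EQ=\sum_n p_ne_nY_n,
\end{equation}
with $e_0=1/2$. A vacuum setting determines $Y_0$.

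If Bob's detection efficiency is independent of his basis, the asymptotic key rate per signal pulse obeys \cite{GLLP,LMC,Lo,HayashiPRA}
\begin{align}
S&\ge q\,[K-Qf(E)H(E)],\label{eq:rate}\\
K&=p_0Y_0+p_1Y_1[1-H(e_1)].\label{eq:K}
\end{align}
Here $q$ is the sifting factor, $f$ the inefficiency of error correction and $H$ the binary entropy. We call $K$ the \emph{privacy term}. It is a lower bound on Eve's entropy about Alice's detected bits, per pulse sent with matching bases.

Equation~\eqref{eq:K} concedes all other pulses to Eve. It therefore remains valid if $p_1$, $Y_1$ and $e_1$ refer to just one single-photon component of the emitted mixture. Reference~\cite{HMS} omits the term $p_0Y_0$, and we do not count this term as an improvement.

\section{The Multi-Mode State}
\label{sec:state}

We use the source model of Ref.~\cite{HMS}. There are $N$ modes with Schmidt coefficients $\lambda_1\ge\dots\ge\lambda_N>0$, where $\sum_k\lambda_k^2=1$. Mode $k$ has the squeezing parameter $r_k=\lambda_kg$, and $g$ is proportional to the pump amplitude. Pulses are independent, and the idler stays in Alice's laboratory. The emitted state is
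\begin{equation}
\rho=P_0\sum_{\vl}\prod_k u_k^{l_k}\,\proj{\vl},\qquad u_k=\tanh^2r_k,
\label{eq:rho}
\end{equation}
where $\vl=(l_1,\dots,l_N)$ lists the photon numbers of the modes. The vacuum probability, single-photon probability and mean photon number are
\begin{equation}
\begin{gathered}
P_0=\prod_k(1-u_k),\qquad P_1=P_0\sum_ku_k,\\
\mu=\sum_k\sinh^2r_k .
\end{gathered}
\end{equation}
We write $|\vl|=\sum_kl_k$, and $[n;k]$ for the pattern with $n$ photons in mode $k$ and none elsewhere. The encoding acts equally on all modes and turns $\ket{\vl}$ into $\ket{\vl}\otimes\ket{\varphi}^{\otimes|\vl|}$. Eve can thus measure $\vl$ without disturbing $\varphi$.

We label the pump setting by the occupation parameter of the strongest mode, and define
\begin{equation}
x=\tanh^2(\lambda_1g),\quad a_k=\frac{\lambda_k}{\lambda_1},\quad
\kappa=\sum_ka_k^2=\frac1{\lambda_1^2}.
\label{eq:x}
\end{equation}
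In three steps, we now show that this source is an ideal decoy source followed by a fixed channel.

\textbf{Step 1 - A positive expansion:}
We claim that for $0<a\le1$ and $x=\tanh^2r$,
\begin{equation}
\tanh^2(ar)=\sum_{n\ge1}c_n(a)\,x^n,
\label{eq:series}
\end{equation}
where
\begin{equation}
c_1(a)=a^2,\qquad 0\le c_n(a)\le a^2,
\label{eq:cn}
\end{equation}
and where all $c_n(a)$ are strictly positive if $a<1$.

Put $z=\tanh r$ and $t=\tanh(ar)$. Since $\exp(2r)=(1+z)/(1-z)$,
\begin{equation}
t=\frac{(1+z)^a-(1-z)^a}{(1+z)^a+(1-z)^a}.
\end{equation}
For $j\ge1$, the binomial coefficient $\binom aj$ is zero or has the sign $(-1)^{j-1}$. Hence
\begin{equation}
t=\frac{\sum_{j\ge0}\bigl|\binom a{2j+1}\bigr|z^{2j+1}}
{1-\sum_{j\ge1}\bigl|\binom a{2j}\bigr|z^{2j}}.
\end{equation}
The denominator equals $[(1+z)^a+(1-z)^a]/2$ and is positive for $0\le z<1$. Its inverse is therefore a convergent geometric series with nonnegative coefficients. It follows that $t=\sum_{j\ge0}\tau_jz^{2j+1}$ with $\tau_0=a$ and $\tau_j\ge0$. If $a<1$, no binomial coefficient vanishes and every $\tau_j$ is positive. Squaring gives Eq.~\eqref{eq:series} with $c_n=\sum_{i+j=n-1}\tau_i\tau_j$.

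For the upper bound, compare coefficients in
\begin{equation}
\frac{dt}{dz}=\frac{a}{1-z^2}-\frac{a\,t^2}{1-z^2}.
\end{equation}
The subtracted series has nonnegative coefficients, so $\tau_j\le a/(2j+1)$. Each of the $n$ terms of $c_n$ is then at most $a^2/(2n-1)$. This proves Eq.~\eqref{eq:cn}.

For example, a mode with $a_k=1/2$ has $u_k=x/4+x^2/8+5x^3/64+\dots$.

\textbf{Step 2 - Components independent of the pump:}
Define numbers $C_{\vl,n}$ by
\begin{equation}
\prod_ku_k^{l_k}=\sum_{n\ge0}C_{\vl,n}\,x^n .
\end{equation}
By Step 1 they are nonnegative and vanish for $n<|\vl|$. Consequently $b_n=\sum_{\vl}C_{\vl,n}$ is a finite positive sum, and
\begin{equation}
\sigma_n=\frac1{b_n}\sum_{\vl}C_{\vl,n}\proj{\vl}
\end{equation}
is a density operator that does not depend on $x$. Reordering the nonnegative terms of Eq.~\eqref{eq:rho} gives the central identity
\begin{equation}
\rho(x)=\sum_{n\ge0}\tilde P_n(x)\,\sigma_n,\qquad
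\tilde P_n(x)=P_0(x)\,b_n\,x^n .
\label{eq:decomp}
\end{equation}
We call $n$ the order of the pulse. A pulse of order $n$ contains at most $n$ photons. Order zero is the vacuum. Order one is exactly one photon, with
\begin{equation}
\sigma_1=\sum_k\lambda_k^2\proj{[1;k]},\qquad \tilde P_1=\kappa xP_0 .
\label{eq:order1}
\end{equation}
The remaining single photons, of total probability $P_1-\tilde P_1$, belong to higher orders.

\textbf{Step 3 - Transfer of security:}
Consider the ideal decoy source with $p_n(x)=\tilde P_n(x)$, followed by a channel $\mathcal E$ that acts as follows. It measures the photon number $n$ and draws $\vl$ with probability $C_{\vl,n}/b_n$. It then discards $n-|\vl|$ photons and gives the others the spectral state $\ket{\vl}$. This is possible without knowing $x$ or $\varphi$, because $|\vl|\le n$. By Eq.~\eqref{eq:decomp}, the output is the encoded PDC state for every $x$ and $\varphi$.

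Thus $\mathcal E$ is a source map in the sense of Ref.~\cite{Nahar}. Given any attack on the real protocol, Eve can attack the ideal one by first applying $\mathcal E$ to each pulse. The two runs end in the same joint state of keys, public messages and Eve's system.

\emph{Every protocol that is secure with the ideal source $\tilde P_n(x)$ is therefore secure with the multi-mode source, with the same key length and security parameter.} This includes finite keys and coherent attacks.

To apply existing finite-key formulas, let setting $x_i$ be chosen with probability $\pi_i$. Given the order, its probability is
\begin{equation}
\Pr(i\,|\,n)=\frac{\pi_iP_0(x_i)x_i^n}{\sum_j\pi_jP_0(x_j)x_j^n}.
\end{equation}
The same values arise for a laser whose intensities $x_i$ are chosen with probabilities proportional to $\pi_iP_0(x_i)\exp(x_i)$. The count estimates of Refs.~\cite{Lim,Mannalath} use the photon statistics only through $\Pr(i\,|\,n)$, so they apply after this substitution.

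The reduction extends in three ways. A fixed spectral filter behind the crystal can be absorbed into $\mathcal E$. A herald whose acceptance probability depends only on $\vl$ multiplies $C_{\vl,n}$ by that probability and changes the normalization. Finally, Step 1 needs only $a_k\le1$, so any known upper bound on $\lambda_1$ may replace $\lambda_1$ in Eq.~\eqref{eq:x}. The optimality statements in Secs.~\ref{sec:yield}--\ref{sec:size} concern the unmodified source and the true $\lambda_1$.

\section{Bound on the Single-Photon Yield}
\label{sec:yield}

We now bound the yield from the vacuum setting and $M$ further settings $0<x_1<\dots<x_M$. The signal $\xs$ may be one of them. Let $Y_{\vl}$ be the yield of pattern $\vl$, let $\tilde Y_n$ be the yield of order $n$, and put
\begin{equation}
Z_n=b_n\tilde Y_n=\sum_{\vl}C_{\vl,n}Y_{\vl}\ge0 .
\end{equation}
By Eq.~\eqref{eq:decomp}, each measured gain gives one value of
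\begin{equation}
G(x)=\frac1x\left[\frac{Q(x)}{P_0(x)}-Y_0\right]=\sum_{n\ge1}Z_nx^{n-1}.
\end{equation}
Since pulses of order one are single photons, the physical single-photon yield $Y_1(x)$ satisfies
\begin{equation}
P_1Y_1(x)\ge\tilde P_1\tilde Y_1=P_0\,x\,Z_1 .
\end{equation}

\textbf{Step 1 - Interpolation:}
The problem now has the form solved for laser pulses in Refs.~\cite{HayashiNJP,Tsurumaru,Chau}, and we use their estimator. Let $\sum_{n=1}^M\hat Z_nx^{n-1}$ be the polynomial that agrees with $G$ at $x_1,\dots,x_M$. Its constant term is
\begin{equation}
\hat Z_1=\sum_{i=1}^MG(x_i)\prod_{j\ne i}\frac{x_j}{x_j-x_i}.
\label{eq:Zhat}
\end{equation}
Lagrange's remainder formula gives, for some $\xi\in[0,x_M]$,
\begin{equation}
Z_1-\hat Z_1=(-1)^Mx_1\cdots x_M\,\frac{G^{(M)}(\xi)}{M!}.
\label{eq:remainder}
\end{equation}
All derivatives of $G$ are nonnegative. For even $M$ and every setting $x$, we conclude that
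\begin{equation}
P_1Y_1(x)\ge\tilde P_1\tilde Y_1\ge P_0(x)\,x\,\hat Z_1 .
\label{eq:Ybound}
\end{equation}
The source enters only through the values of $x$ and $P_0(x)$. The weaker modes need not be resolved.

\textbf{Step 2 - Tightness:}
Suppose that $0\le\hat Z_n\le1$ for all $n\le M$. Eve can then choose $Y_{[n;1]}=\hat Z_n$ for $1\le n\le M$ and block all other nonempty pulses. Pattern $[n;1]$ has probability $P_0x^n$, so she reproduces all $M$ gains and attains equality in Eq.~\eqref{eq:Ybound}. Under this condition, \emph{Eq.~\eqref{eq:Ybound} is the exact minimum compatible with the gains}.

For $M=2$ we have $\hat Z_2\ge0$, because $G$ is nondecreasing. The condition then holds whenever the bound is positive and the gains are small enough. In this regime the iteration of Ref.~\cite{HMS} cannot return a larger value.

\textbf{Step 3 - Convergence:}
Let $x_M<1/3$. The Taylor series of $G$ around $\xi$ has nonnegative terms at $3x_M$, so $G^{(M)}(\xi)(2x_M)^M/M!\le G(3x_M)$. Equation~\eqref{eq:remainder} then gives
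\begin{equation}
|Z_1-\hat Z_1|\le2^{-M}G(3x_M).
\label{eq:conv}
\end{equation}
At fixed $x_M$, the estimate converges exponentially in the number of settings.

\section{Bound on the Single-Photon Error Rate}
\label{sec:error}

Reference~\cite{HMS} needs the error rate of all single photons in the signal, which can exceed that of the decoy. We need only the error rate $\tilde e_1$ of order one, which is the same at every setting.

Let $\tilde e_n$ be the error rate of order $n$ and $W_n=\tilde e_nZ_n$. Then
\begin{equation}
F(x)=\frac1x\left[\frac{E(x)Q(x)}{P_0(x)}-\frac{Y_0}2\right]
=\sum_{n\ge1}W_nx^{n-1}.
\end{equation}
Define $\hat W_1$ as in Eq.~\eqref{eq:Zhat}, with $F$ in place of $G$ and with the $M-1$ weakest settings. Their number is odd, so the remainder formula gives $W_1\le\hat W_1$. If $\hat Z_1>0$, then
\begin{equation}
\tilde e_1\le\hat e=\hat W_1/\hat Z_1 .
\end{equation}
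By Sec.~\ref{sec:state}, Eq.~\eqref{eq:rate} therefore holds for the multi-mode source with
\begin{equation}
K=P_0(\xs)\left\{Y_0+\xs\hat Z_1\,[1-H(\hat e)]\right\},
\label{eq:main}
\end{equation}
provided that $\hat e\le1/2$.

This improves on Ref.~\cite{HMS} already for the vacuum+weak protocol, where $M=2$, $x_1=\xd$ and $x_2=\xs$. In that case
\begin{equation}
\hat e=\frac{E\dec Q\dec-P_0\dec Y_0/2}{P_0\dec\xd\hat Z_1}.
\end{equation}
Under the tightness condition of Sec.~\ref{sec:yield}, the denominator is the largest valid lower bound on the single-photon gain of the decoy. Hence $\hat e$ is at most the \emph{decoy} error bound of Ref.~\cite{HMS}.

That reference goes on to enlarge its bound by placing the errors in the modes that favor the signal most. Such modes exist unless all $\lambda_k$ are equal, since $u_k/u_1$ increases strictly with $x$ when $a_k<1$. For unequal $\lambda_k$ and $0<\hat e<1/2$, the single-photon term in Eq.~\eqref{eq:main} is thus strictly larger than the one obtained there from the same data.

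\section{A Matching Attack}
\label{sec:attack}

Equation~\eqref{eq:main} gives up the single photons of higher order. We now show that at high loss no choice of decoys can recover them.

We use the usual channel model \cite{LMC,HMS}, in which Eve controls all loss and noise and Bob is blind to the spectral mode. Without an attack, each photon survives with probability $\eta$ and is depolarized so that it gives a wrong result with probability $e_{\mathrm{det}}$. If none survives, a dark count occurs with probability $Y_0$. We represent it by a randomly polarized photon. A single photon then has the yield $y$ and the error rate $\epsilon$ given by
\begin{equation}
\begin{aligned}
y&=\eta+(1-\eta)Y_0,\\
\epsilon y&=\eta e_{\mathrm{det}}+(1-\eta)Y_0/2 .
\end{aligned}
\end{equation}
It reaches Bob as $(1-y)\proj0+y\,\mathcal N(\varphi)$, where $\mathcal N(\varphi)=(1-\epsilon)\varphi+\epsilon\varphi^\perp$. A pulse of $n\ge1$ photons gives the vacuum with probability
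\begin{equation}
v_n=(1-\eta)^n(1-Y_0)\ge(1-y)^n .
\end{equation}

This channel has $\tilde Y_1=y$ and $\tilde e_1=\epsilon$. By Eq.~\eqref{eq:conv} and its analogue for $F$, the privacy term \eqref{eq:main} tends to
\begin{equation}
K_\infty=P_0Y_0+\tilde P_1\,y\,[1-H(\epsilon)]
\label{eq:Kinf}
\end{equation}
as decoys are added. Since $Y_{\vl}\le|\vl|y$ for nonempty pulses, we have $F\le G\le y\mu/(xP_0)$. The errors of both estimates, divided by $y$, thus vanish uniformly in the loss.

\textbf{Step 1 - Construction:}
Let $\gamma_n=\sum_kc_n(a_k)$, so that $\gamma_1=\kappa$ and $0\le\gamma_n\le\kappa$. Equation~\eqref{eq:series} gives
\begin{equation}
P_1(x)=\sum_{n\ge1}\gamma_n\,P_0(x)\,x^n .
\label{eq:mimic}
\end{equation}
The factor $P_0x^n$ is the probability of the pattern $[n;1]$. Eve can therefore imitate the pump dependence of all single photons with pulses from the strongest mode alone. As in Ref.~\cite{Jahma}, she does so while preserving Bob's photon statistics.

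Choose an integer $L\ge1$ with
\begin{equation}
2\kappa y\le(1-y)^L,
\label{eq:L}
\end{equation}
and numbers $\gamma_n'\in[0,2\kappa]$ for $2\le n\le L$. Eve measures $\vl$ and acts as follows.
\begin{enumerate}
\item She blocks single photons in the modes $k\ge2$.
\item She forwards a single photon in mode 1 through $\mathcal N$ with probability $\kappa y$, and blocks it otherwise.
\item On all other pulses she simulates the natural channel and stores the lost photons.
\item If $\vl=[n;1]$ with $2\le n\le L$, and the simulation gives the vacuum, she forwards one stored photon through $\mathcal N$ with probability $y\gamma_n'/v_n$.
\end{enumerate}
Equation~\eqref{eq:L} ensures that these probabilities do not exceed one.

\textbf{Step 2 - What Bob receives:}
By Eq.~\eqref{eq:mimic}, Bob's state differs from the natural one by
\begin{equation}
yP_0\Bigl[\sum_{n=2}^L\gamma_n'x^n-\sum_{n\ge2}\gamma_nx^n\Bigr]
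\bigl[\mathcal N(\varphi)-\proj0\bigr].
\label{eq:diff}
\end{equation}
First take $\gamma_n'=\gamma_n$. Since $P_0\le1-x$, the trace distance between the two states is at most
\begin{equation}
\kappa\,y\,x^{L+1}
\label{eq:dist}
\end{equation}
for all pump powers simultaneously. Equation~\eqref{eq:L} allows $L$ to grow faster than $1/y$ as $y\to0$.

For any finite set of settings $x_1,\dots,x_M$, including the signal, the difference can be removed entirely. If all $\lambda_k$ are equal, it is already zero. Otherwise all $\gamma_n$ are positive. For $L\ge M+1$, solve
\begin{equation}
\sum_{n=2}^{M+1}\theta_nx_i^n=\sum_{n>L}\gamma_nx_i^n,\qquad i=1,\dots,M.
\end{equation}
The matrix is of Vandermonde type, invertible and independent of $L$. The right-hand side tends to zero as $L$ grows. We can therefore fix $L$ such that $|\theta_n|\le\gamma_n$ for $2\le n\le M+1$. Put $\gamma_n'=\gamma_n+\theta_n$ for these $n$ and $\gamma_n'=\gamma_n$ for the others.

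Then expression~\eqref{eq:diff} vanishes at every $x_i$. Equation~\eqref{eq:L} holds for all $y$ below a positive threshold, which depends only on the spectrum and the settings.

\textbf{Step 3 - What Eve knows:}
If Eve retains a photon, she learns Alice's bit once the basis is announced. Only three kinds of detected pulses leave her uncertain.

Vacuum pulses contribute $P_0Y_0$ to her entropy. Multiphoton pulses of which every photon survives contribute at most $\eta^2$. The photons forwarded under rule 2 occur with probability $P_0x\kappa y=\tilde P_1y$.

For the last kind, Eve realizes $\mathcal N$ on the four BB84 states by independent bit and phase flips of probability $\epsilon$, and keeps the purification. This is the standard optimal attack on a qubit \cite{Scarani}. In either basis, one of her two registers is independent of Alice's bit, and the other is in the state $\sqrt{1-\epsilon}\ket0\pm\sqrt\epsilon\ket1$. Her entropy about the bit is therefore $1-H(\epsilon)$.

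Adding the three contributions shows that every valid privacy term obeys
\begin{equation}
K\le K_\infty+\eta^2 .
\label{eq:converse}
\end{equation}
\emph{The value $K_\infty$ is thus approached by Eq.~\eqref{eq:main}, and for any finite set of intensities and sufficiently high loss, no analysis can exceed it by more than $\eta^2$.} Equation~\eqref{eq:dist} extends the attack to all intensities at once, at the price of an exponentially small disturbance.

For $Y_0=\epsilon=0$, Eve's information is classical after her measurements. The key rate is then limited by the mutual information of Alice and Bob conditioned on Eve \cite{Maurer}. In this case the bound $q(K_\infty+\eta^2)$ holds even for two-way processing of the sifted signal data.

\section{Size of the Multi-Mode Effect}
\label{sec:size}

A single-mode source with the same photon statistics would have $P_1$ in place of $\tilde P_1$ in Eq.~\eqref{eq:Kinf}. The cost of the mode structure is therefore the factor
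\begin{equation}
\frac{\tilde P_1}{P_1}=\frac{\tanh^2(\lambda_1g)}{\lambda_1^2\sum_k\tanh^2(\lambda_kg)} .
\label{eq:ratio}
\end{equation}
By Eq.~\eqref{eq:mimic}, it is below one unless all $\lambda_k$ are equal. Expanding $\tanh$ and using $\mu=g^2+O(g^4)$ gives
\begin{equation}
\frac{\tilde P_1}{P_1}=1-\frac23\Bigl(\lambda_1^2-\sum_k\lambda_k^4\Bigr)\mu+O(\mu^2).
\label{eq:small}
\end{equation}

The cost can be bounded for all spectra. We use $u_k\le a_k^2r_1^2$ for $k\ge2$, the inequality $r\coth r\le1+r^2/3$, and $r_1^2\le\lambda_1^2\mu$. These give
\begin{align}
\frac{P_1}{\tilde P_1}&\le\lambda_1^2+(1-\lambda_1^2)\Bigl(1+\frac{\lambda_1^2\mu}3\Bigr)^2\notag\\
&\le1+\frac\mu6+\frac{\mu^2}{36},
\end{align}
where the second line follows from $\lambda_1^2(1-\lambda_1^2)\le1/4$. For $\mu<6$, the last expression is at most $(1-\mu/6)^{-1}$. Hence
\begin{equation}
\tilde P_1\ge(1-\mu/6)\,P_1 .
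\label{eq:sixth}
\end{equation}
The constant cannot be improved. The coefficient in Eq.~\eqref{eq:small} approaches $1/6$ if $\lambda_1^2=1/2$ and the remaining weight is spread over many modes.

More modes also improve the photon statistics, and in the simulations of Ref.~\cite{HMS} this effect outweighed the attack. We can prove that, relative to a single thermal mode, it always does. Let $\mu_k=\sinh^2r_k$. Convexity of $\sinh$ gives $\mu_k\le a_k^2\mu_1$, so that $\mu\le\kappa\mu_1$. Moreover, $x=\mu_1/(1+\mu_1)$ and $P_0\ge\exp(\mu_1-\mu)/(1+\mu_1)$. For $\mu\le1$ it follows that
\begin{equation}
\tilde P_1\ge\frac{\mu\exp(\mu_1-\mu)}{(1+\mu_1)^2}\ge\frac{\mu}{(1+\mu)^2},
\label{eq:thermal}
\end{equation}
because $\exp(t)/(1+t)^2$ decreases on $[0,1]$. The last expression is the single-photon probability of a thermal mode, and the inequality is strict for $N\ge2$.

Without dark counts, the cost of error correction depends on the source only through $\mu$, to first order in $\eta$. To that order and with many decoys, every multi-mode PDC source thus gives a larger value in Eq.~\eqref{eq:rate} than the single-mode one with the same $\mu\le1$.

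As an illustration, take the KTP spectra tabulated in Ref.~\cite{HMS} for pump widths of 1, 2, 4 and 8~nm. Inserting them into Eq.~\eqref{eq:small} gives first-order losses of about $0.05\mu$, $0.09\mu$, $0.09\mu$ and $0.05\mu$. These are fractions of the single-photon term, before error correction is subtracted.

The 4~nm spectrum has $\kappa\approx2.1$, and the detector assumed in Ref.~\cite{HMS} gives $y<0.046$ at every distance. Equation~\eqref{eq:L} then admits $L=34$. For $\mu\le0.6$ we have $x\le\lambda_1^2\mu<0.286$, so the disturbance \eqref{eq:dist} is below $10^{-19}$ per pulse.

We finally compare with the general methods, assuming unequal $\lambda_k$. Suppose that the $n$-photon yields of different settings are linked only by trace distances or overlaps of the $n$-photon states, as in Refs.~\cite{Tamaki,Huang,Zapatero,Sixto}. The two-photon states of different settings are distinct. These constraints therefore admit all two-photon yields below some positive constant. For small $y$, they admit
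\begin{equation}
Y_2(x_i)=\frac{Q(x_i)-P_0(x_i)Y_0}{P_2(x_i)}=O(y),
\end{equation}
where $P_2$ is the two-photon probability, with all other nonvacuum yields zero. This assignment explains every gain. The certified single-photon yield is thus zero beyond a finite loss, whereas ours stays proportional to $y$.

Suppose instead that the gain and the error gain of the signal's single photons are bounded separately, even by exact solutions of the programs of Ref.~\cite{Nahar}. At high loss, our attack forces the lower bound on the gain to be at most $\tilde P_1y$. The natural channel forces the upper bound on the error gain to be at least $P_1y\epsilon$. Their quotient is at least $\epsilon P_1/\tilde P_1$, however many decoys are used. Equation~\eqref{eq:Kinf} contains $\epsilon$ itself.

\section{Non-Commuting States}
\label{sec:noncomm}

A frequency-dependent herald produces states that are not diagonal in a common basis. This is the case left open in Ref.~\cite{HMS}. We treat it for a signal, one decoy and the vacuum.

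Let the states be block diagonal in the total photon number and encoded as before. Write
\begin{equation}
\rho\sd=P_0\sd\proj0+A\sd+B\sd,
\end{equation}
where $A$ and $B$ are the unnormalized single-photon and multiphoton parts. Their spectral structure is arbitrary. For heralded states, all probabilities are taken jointly with the herald outcome. Define
\begin{equation}
\begin{aligned}
\alpha&=\max\{t:A\sig\ge tA\dec\},\\
\beta&=\min\{t:B\dec\le tB\sig\}.
\end{aligned}
\end{equation}
Up to sign, the logarithms of these numbers are max-relative entropies \cite{Datta}. We assume $0<\alpha\beta<1$ and write $D\sd=Q\sd-P_0\sd Y_0$.

\textbf{Step 1 - The bound:}
We use an operator version of Wang's decomposition \cite{Wang}. The nonvacuum part of the signal is the sum of $\alpha A\dec$, $B\dec/\beta$ and a positive remainder. Let $U$ and $V$ be the gains due to $A\dec$ and $B\dec$. Then $D\dec=U+V$ and $D\sig\ge\alpha U+V/\beta$. Eliminating $V$ gives
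\begin{equation}
U\ge\hat U=\frac{D\dec-\beta D\sig}{1-\alpha\beta}.
\end{equation}
The component $\alpha A\dec$ of the signal is in the same state as the single photons of the decoy, so it has the same error rate. Equation~\eqref{eq:rate} therefore holds with
\begin{align}
K&=P_0\sig Y_0+\alpha\hat U\,[1-H(\hat e)],\\
\hat e&=\bigl[E\dec Q\dec-P_0\dec Y_0/2\bigr]/\hat U,
\end{align}
provided that $\hat U>0$ and $\hat e\le1/2$.

\textbf{Step 2 - Tightness:}
Suppose that spectral unit vectors $\psi$ and $\psi'$, in the single-photon and multiphoton sectors respectively, attain the two ratios:
\begin{equation}
\begin{aligned}
\braket{\psi|A\sig|\psi}&=\alpha\braket{\psi|A\dec|\psi}>0,\\
\braket{\psi'|B\dec|\psi'}&=\beta\braket{\psi'|B\sig|\psi'}>0 .
\end{aligned}
\end{equation}
Eve tests each nonempty pulse for these two spectral states. She forwards a photon with the respective probabilities
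\begin{equation}
\frac{\hat U}{\braket{\psi|A\dec|\psi}},\qquad
\frac{D\dec-\hat U}{\braket{\psi'|B\dec|\psi'}},
\end{equation}
and blocks all other nonempty pulses. If $\hat U\ge0$, both numbers are nonnegative, because $\hat U\le U\le D\dec$. At sufficiently high loss they are at most one.

This strategy reproduces $D\dec$. It also reproduces $D\sig=\alpha\hat U+(D\dec-\hat U)/\beta$. Hence \emph{$\alpha\hat U$ is then the exact minimum of the signal's single-photon gain compatible with the observed gains}.

\textbf{Step 3 - Frequency-dependent heralding:}
Let the herald have the dark count probability $d<1$. Let $\Delta$ be its efficiency operator on the idler modes, transposed in the Schmidt basis, with smallest eigenvalue $\delta\in(0,1)$. On the symmetric $n$-photon subspace, define
\begin{equation}
\Pi_n=1-(1-d)(1-\Delta)^{\otimes n}.
\end{equation}
With $T=\mathrm{diag}(\tanh r_k)$, the $n$-photon block that accompanies a click is $P_0T^{\otimes n}\Pi_nT^{\otimes n}$. Without a click, $1-\Pi_n$ replaces $\Pi_n$.

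In the passive scheme \cite{Passive,AYKI}, clicks define the signal and their absence defines the decoy. Since $T$ is invertible, it cancels from the inequalities that define $\alpha$ and $\beta$. What remains is a comparison of $\Pi_n$ with $1-\Pi_n$. The largest eigenvalue of the latter is $\nu_n=(1-d)(1-\delta)^n$, so
\begin{equation}
\alpha=\frac{1-\nu_1}{\nu_1},\qquad\beta=\frac{\nu_2}{1-\nu_2},
\end{equation}
and $\alpha\beta<1$. If $\psi_0$ is an eigenvector of $\Delta$ for $\delta$, the ratios are attained by $\psi\propto T^{-1}\psi_0$ and $\psi'=\psi\otimes\psi$. At high loss, the optimal yield bound is thus obtained by treating the herald as if it had the flat efficiency $\delta$, whatever the Schmidt spectrum.

If signal and decoy are instead both heralded, at different pump powers, put $R=T\dec(T\sig)^{-1}$. The smallest $t$ with $R^{\otimes n}\Pi_nR^{\otimes n}\le t\,\Pi_n$ is
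\begin{equation}
\chi_n=\bigl\|\Pi_n^{1/2}R^{\otimes n}\Pi_n^{-1/2}\bigr\|^2 .
\end{equation}
It follows that
\begin{equation}
\alpha=\frac{P_0\sig}{P_0\dec\chi_1},\qquad
\beta=\frac{P_0\dec}{P_0\sig}\max_{n\ge2}\chi_n .
\end{equation}
Equation~\eqref{eq:series} gives $\|R\|^2=\xd/\xs$. Since $\delta\le\Pi_n\le1$ for $n\ge1$, we have $\chi_n\le(\xd/\xs)^n/\delta$. The maximum is therefore attained in a finite-dimensional block, and the vectors of Step 2 exist. A norm is at least the spectral radius, so $\chi_1\ge\xd/\xs$. Hence $\alpha\beta<1$ is guaranteed for $\xd<\delta\xs$.

\section{Conclusion}

A pump-modulated multi-mode PDC source is an ideal decoy source followed by a fixed channel. This gives closed bounds for any number of intensities, removes the penalty on the error rate, and makes existing finite-key proofs applicable. With many decoys, the mode structure changes the privacy term only by replacing $P_1$ with $P_0\tanh^2(\lambda_1g)/\lambda_1^2$. The attack of Sec.~\ref{sec:attack} shows that this replacement is necessary at high loss, and it costs at most a fraction $\mu/6$ of the single-photon term.

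Like Ref.~\cite{HMS}, we have assumed fixed Schmidt modes with squeezing proportional to the pump amplitude. Time-ordering corrections at high gain \cite{Christ}, correlations between pulses and encoding flaws lie outside this model. For frequency-dependent heralding we have proved optimality only for the yield and only for two nonvacuum settings. The optimal key rate with many non-commuting settings remains open.

\end{document}
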